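\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathsf D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Long minimal zero-sum sequences and products of $k$ atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Krull monoid with a prime divisor in each class and with class group $G=C_{n_1}\oplus\ldots\oplus C_{n_r}$, where $r\ge2$ and $1<n_1\mid\ldots\mid n_r$. We extend the Savchev--Chen structure theorem from cyclic groups to $G$: every minimal zero-sum sequence of length at least $n_r/2+c(r)n_{r-1}$ is turned into a sequence of index one by at most $\min\{c(r)n_{r-1},|G|/n_r\}$ replacements of two terms by their sum. We apply this to the elasticities $\rho_k(H)$. If $\D(G)=\D^*(G)$, then $\rho_{2k+1}(H)-k\D(G)$ has order of magnitude $\min\{\D(G),kn_{r-1}\}$, and the least $k$ for which $\rho_{2k+1}(H)$ attains the classical upper bound has order of magnitude $n_r/n_{r-1}$. The constants depend on the rank only, and in rank two the estimates are asymptotically sharp.
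\end{abstract}
\maketitle

\section{Introduction}

Let $H$ be a Krull monoid with finite class group $G$, where $|G|\ge3$, and with a prime divisor in each class. The basic example is the monoid of nonzero integers of a number field. For $k\in\N$, the set $\mathcal U_k(H)$ consists of all $\ell$ for which some product of $k$ atoms is also a product of $\ell$ atoms, and its maximum $\rho_k(H)$ is the $k$th elasticity. The sets $\mathcal U_k(H)$ are intervals and can be recovered from the elasticities (\cite{FG}). If $\D(G)$ is the Davenport constant, then $\rho_{2k}(H)=k\D(G)$, whereas $\rho_{2k+1}(H)-k\D(G)$ lies between $1$ and $\lfloor\D(G)/2\rfloor$. It equals $1$ for cyclic groups (\cite{GG}). Geroldinger, Grynkiewicz, and Yuan \cite{GGY} conjectured that for noncyclic groups it equals $\lfloor\D(G)/2\rfloor$ from some $k^*$ on. This is true if $\D(G)=\D^*(G)$ (\cite{FZ}) and false in general (\cite{GR}). The growth of $k^*$ is posed as an open problem in \cite{GR}.

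The cyclic case rests on the theorem of Savchev and Chen \cite{SC} and of Yuan \cite{Yu}, which describes all minimal zero-sum sequences over $C_n$ of length at least $\lfloor n/2\rfloor+2$. Much less has been available for other groups. The sequences of maximal length are known in rank two (see \cite[Main Proposition 5.4]{GGY}) and for $C_2^2\oplus C_{2n}$ (\cite{Sc}), and long sequences over $C_2^{r-1}\oplus C_{2n}$ are studied in \cite{CS}. Our main result, Theorem \ref{3.1}, is a theorem of Savchev--Chen type for all finite abelian groups. Its proof combines addition theorems with the simple connectedness of an affine Coxeter complex.

Section \ref{2} fixes notation, and Proposition \ref{2.1} records what was known about the elasticities. Section \ref{3} contains the structure theorem. Theorems \ref{4.1} and \ref{5.1} give lower and upper bounds for $\rho_{2k+1}(H)$. If $\D(G)=\D^*(G)$, they determine the growth of $k^*$ in each rank (Corollary \ref{5.2}), and they determine all sets $\mathcal U_k(H)$ when $\D(G)\ge2\exp(G)-3$ (Corollary \ref{4.2}). In general, the exact value of $\rho_{2k+1}(H)$ for $k<k^*$ remains open.

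\section{Elasticities and zero-sum sequences: Background}\label{2}

Our notation follows \cite{GHK,GGY}. In particular, $[a,b]=\{x\in\Z\mid a\le x\le b\}$. Unless stated otherwise,
\begin{equation}\label{G}
\begin{gathered}
G=C_{n_1}\oplus\ldots\oplus C_{n_r}\quad\text{with}\quad r\ge2\quad\text{and}\quad 1<n_1\mid\ldots\mid n_r,\\
n=n_r,\qquad m=n_{r-1},\qquad q=n/m,\qquad h=|G|/n.
\end{gathered}
\end{equation}
The subgroup $mG$ is cyclic of order $q$, and $G[m]=\{u\in G\mid mu=0\}$. A homomorphism from a subgroup of $G$ to $\Z/n\Z$ always extends to $G$. For $a\in\Z/n\Z$, we denote by $[a]$ its representative in $[1,n]$.

\medskip\noindent
{\bf Sequences.} A sequence $S$ over $G$ is an element of the free abelian monoid $\mathcal F(G)$. It has a length $|S|$, a sum $\sigma(S)$, and a set $\Sigma(S)$ of sums of nontrivial subsequences. We put $\Sigma_0(S)=\Sigma(S)\cup\{0\}$, and $S$ is zero-sum free if $0\notin\Sigma(S)$. The atoms of the monoid $\mathcal B(G)$ of zero-sum sequences are the minimal zero-sum sequences. They form the set $\mathcal A(G)$, and their maximal length is $\D(G)$. We have $\D(G)\ge\D^*(G)=1+\sum_{i=1}^r(n_i-1)$, with equality for $p$-groups and in rank two.

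\medskip\noindent
{\bf Elasticities.} We write $\mathcal U_k(G)$ and $\rho_k(G)$ for the invariants of $\mathcal B(G)$, and we set
\[
\gamma_k(G)=\rho_{2k+1}(G)-k\D(G),\qquad k^*(G)=\inf\{k\in\N\mid\gamma_k(G)=\lfloor\D(G)/2\rfloor\}.
\]
Only the first part of the following summary is used in our proofs.

\begin{proposition}\label{2.1}
Let $H$ be a Krull monoid with class group $G$ and with a prime divisor in each class, and let $k\in\N$.
\begin{enumerate}
\item $\mathcal U_k(H)=\mathcal U_k(G)$ is an interval, $\rho_{2k}(G)=k\D(G)$, and $1\le\gamma_k(G)\le\gamma_{k+1}(G)\le\lfloor\D(G)/2\rfloor$.
\item If $\D(G)=\D^*(G)$, then $k^*(G)\le5n-2$. If, in addition, each invariant factor occurs at least twice, then $k^*(G)=1$.
\item If $r=2$, then $k^*(G)=1$ precisely when $m=n$ or $G\cong C_2\oplus C_4$.
\item $k^*(C_2^{r-1}\oplus C_n)$ equals $1$ if $n=4$ and exceeds $1$ if $n$ is large in terms of $r$. It is infinite if $r=5$ and $n/2\ge93$ is odd.
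\end{enumerate}
\end{proposition}

\begin{proof}
For 1.\ see \cite[Propositions 2.1 and 2.4, Lemma 3.1]{GGY}. In 2., finiteness is proved in \cite{FZ}, the bound is due to Shi, Fan, and Li (see \cite[Section 1]{GR}), and the last claim is \cite[Theorem 4.1]{GGY}. Part 3.\ is \cite[Theorem 5.1]{GGY}, and 4.\ is from \cite{GR}.
\end{proof}

\medskip\noindent
{\bf Additive tools.} We need five classical theorems.

\begin{proposition}\label{2.2}
Let $A_1,\ldots,A_\ell$ be nonempty subsets of a finite abelian group $Q$, let $A=A_1+\ldots+A_\ell$, and let $S\in\mathcal F(Q)$.
\begin{enumerate}
\item {\rm(Kemperman--Scherk)} If each $A_i$ contains $0$, and $0$ has only the trivial representation in $A_1+\ldots+A_\ell$, then $|A|-1\ge\sum_i(|A_i|-1)$.
\item {\rm(Kneser)} If $P$ is the stabilizer of $A$, then $|A|-|P|\ge\sum_i(|A_i+P|-|P|)$.
\item {\rm(Olson)} If $S$ is zero-sum free with distinct terms, then $|\Sigma(S)|\ge|S|^2/9$.
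\item {\rm(Alon--Dubiner)} For each $s\in\N$ there is a $\kappa(s)\in\N$ with the following property. If $Q$ has rank at most $s$, $eQ=0$ with $e\in\N$, and $|S|\ge\kappa(s)e$, then $S$ has a zero-sum subsequence of length $e$.
\item {\rm(Savchev--Chen)} If $Q$ is cyclic of order at least $3$ and $S$ is zero-sum free with $|S|>|Q|/2$, then $S=\prod_i(w_iz)$ for a generator $z$ of $Q$ and positive integers $w_i$ with $\sum_iw_i<|Q|$.
\end{enumerate}
\end{proposition}

\begin{proof}
See \cite[Section 5.2]{GHK} for 1.\ and 2., \cite{Ol} for 3., \cite{AD} for 4.\ (note that $Q$ embeds in $C_e^s$), and \cite{SC} for 5.
\end{proof}

\section{The structure of long minimal zero-sum sequences}\label{3}

We say that a sequence $u_1\cdot\ldots\cdot u_\ell$ over a finite abelian group of exponent $n$ has \emph{index one} if there is an epimorphism $\varphi$ from the group onto $\Z/n\Z$ with
\[
[\varphi(u_1)]+\ldots+[\varphi(u_\ell)]=n.
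\]
For cyclic groups this is the usual notion. Every zero-sum sequence of index one is minimal. A \emph{merge} replaces two terms of a sequence by their sum, and it takes atoms to atoms. For an atom $U$, let $\mu(U)$ be the least number of merges which turn $U$ into a sequence of index one. This section is devoted to the following theorem.

\begin{theorem}\label{3.1}
For every $r\ge2$ there is a constant $c=c(r)$ such that the following hold for all groups $G$ as in \eqref{G} and all $U\in\mathcal A(G)$.
\begin{enumerate}
\item If $|U|\ge n/2+cm$, then $\mu(U)\le\min\{cm,h\}$.
\item If $|U|\ge5n/6+cm$, then $\mu(U)\le h-1$.
\end{enumerate}
\end{theorem}

A sequence of index one has at most $n$ terms, so an atom of length $\D(G)$ needs at least $m-1$ merges. Hence the bound $cm$ has the right order in every rank. For $G=C_m\oplus C_n$ we have $h=m$, so 2.\ is best possible and 1.\ is best possible up to one merge. Part 2.\ may also be read as an inverse theorem for the bound $\D(G)\le n+h-1$, which is known for $n\ge h$ (\cite{BS}).

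We first prove that $\mu(U)=O(m)$ and then improve the bound. Lemma \ref{3.2} combines the greedy method for subset sums (see \cite{Ol}) with the isoperimetric argument of Coulhon and Saloff-Coste \cite{CSC}.

\begin{lemma}\label{3.2}
For each $s\in\N$ there is a $\beta=\beta(s)>0$ with the following property. If $Q$ is a finite abelian group of rank at most $s$ with $eQ=0$, then every $S\in\mathcal F(Q)$ has a subsequence $T$ with $|T|\le\beta e$ such that $\Sigma_0(T)$ contains a coset of the subgroup generated by the terms of $ST^{-1}$.
\end{lemma}

\begin{proof}
Let $A$ generate a subgroup $P\subset Q$, and let $Y\subset P$ with $0<\alpha=|Y|/|P|\le1/2$. We claim that some $a\in A$ satisfies
\begin{equation}\label{iso}
|(Y+a)\setminus Y|\ge\frac{\alpha^{1-1/s}}{8(s+1)e}\,|P|.
\end{equation}
Put $L=\lceil e(2\alpha)^{1/s}\rceil$. As $|P|\le e^s$, we have $2|Y|\le L^s$ and $2\le L\le\min\{e,4e\alpha^{1/s}\}$. Let $A=\{a_1,a_2,\ldots\}$, let $m_i\le e$ be the index of $\la a_1,\ldots,a_{i-1}\ra$ in $\la a_1,\ldots,a_i\ra$, and put $l_i=\min\{m_i,L\}$. Then $\prod_i(m_i/l_i)\le(e/L)^s$. Indeed, this is clear if at most $s$ of the $m_i$ exceed $L$, and otherwise it follows from $\prod_im_i=|P|\le e^s$. Thus $\prod_il_i\ge2|Y|$.

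Let $t$ be minimal with $l_1\cdots l_t\ge2|Y|$. Then $l_1\cdots l_t\le L^{s+1}$. Since $l-1\le L\log l/\log L$ for $l\in[1,L]$, we get $\sum_{i\le t}(l_i-1)\le(s+1)L$. The sums $b=\sum_{i\le t}c_ia_i$ with $c_i\in[0,l_i-1]$ are distinct, and $\sum_b|(Y+b)\cap Y|\le|Y|^2$. So one of them satisfies $|(Y+b)\setminus Y|\ge|Y|/2$. The left side is subadditive in $b$, and \eqref{iso} follows.

We build $T$ term by term. Let $P$ be generated by the unused terms, and let $\theta$ be the largest density of $\Sigma_0(T)$ in a coset of $P$. If $\theta<1$, we apply \eqref{iso}, after a translation, to the part of $\Sigma_0(T)$ in that coset or to its complement, with $\alpha=\min\{\theta,1-\theta\}$. The left side of \eqref{iso} is the same for both sets. So some unused term raises $\theta$ by at least $\alpha^{1-1/s}/(8(s+1)e)$. If $P$ shrinks afterwards, $\theta$ does not decrease. There are therefore $O_s(1+2^{-j/s}e)$ steps with $2^{-j-1}<\alpha\le2^{-j}$, and only $j\le s\log_2e$ occurs. Hence we reach $\theta=1$ after $O_s(e)$ steps.
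\end{proof}

\begin{lemma}\label{3.3}
Let $Q$ be a finite abelian group of rank at most $s$ with $mQ=0$, and let $S\in\mathcal F(Q)$. Then there are a subgroup $P$ containing all but $O_s(m)$ terms of $S$ and three disjoint subsequences $T_1,T_2,T_3$ of length $O_s(m)$ with $\Sigma_0(T_\nu)=P$.
\end{lemma}

\begin{proof}
For a subgroup $P$, let $f_1(P)\mid\ldots\mid f_s(P)$ be its invariant factors, padded with ones, and let $\mathsf v_P(S)$ count the terms of $S$ in $P$. Choose $P$ to maximize
\[
\mathsf v_P(S)-8s\beta\,(f_1(P)+\ldots+f_s(P)).
\]
Comparison with $Q$ shows that at most $8s^2\beta m$ terms lie outside $P$. We discard them, and we write $f_i=f_i(P)$ and $f_0=1$. If a subgroup $P'\subset P$ does not contain $f_{i-1}P$, then $|f_{i-1}P'|<|f_{i-1}P|$, so $f_j(P')$ is a proper divisor of $f_j$ for some $j\ge i$. By the choice of $P$, at least $4s\beta f_i$ terms then lie in $P\setminus P'$.

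For $i=1,\ldots,s$ in turn, apply Lemma \ref{3.2} three times in $P/f_iP$, each time to the terms not yet used. This gives $T_{i,1},T_{i,2},T_{i,3}$. At the end of round $i$, at most $3s\beta f_i$ terms have been used, so the others generate a group containing $f_{i-1}P$. Hence $\Sigma_0(T_{i,\nu})+f_iP$ contains a coset of $f_{i-1}P$. As $f_sP=0$, the sequences $T_\nu=T_{1,\nu}\cdot\ldots\cdot T_{s,\nu}$ satisfy $\Sigma_0(T_\nu)=P$.
\end{proof}

In the rest of this section, implied constants depend only on $r$ and not on $c$, and $c$ is taken sufficiently large in terms of $r$. The next proof applies the cyclic theorem to sums lying in $mG$, as was done for $m=2$ in \cite{CS}.

\begin{proposition}\label{3.4}
There is a $c_1=c_1(r)\in\N$ with the following property. If $U\in\mathcal A(G)$ and $|U|\ge n/2+cm$, then there are a proper subsequence $R$ of $U$ with $|R|\ge|U|-c_1m$ and an epimorphism $\varphi\colon G\to\Z/n\Z$ such that the numbers $[\varphi(u)]$, taken over the terms of $R$, have sum less than $n$. In particular, $\mu(U)\le c_1m$.
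\end{proposition}

\begin{proof}
Let $\kappa=\kappa(r)$, and let $S$ be the zero-sum free sequence obtained by deleting a term of $U$. Repeated use of Proposition \ref{2.2}.4 in $G/mG$ splits $S$ into subsequences of length $m$ with sums in $mG$ and fewer than $\kappa m$ further terms. There are fewer than $q$ such subsequences. Thus $|U|\le n+\kappa m$, and $q\ge2(c-\kappa)$ is large.

\smallskip\noindent
STEP 1: \ Many disjoint subsequences of length $m$ have the same sum.

List the terms $u$ of $S$ so that terms with the same value $mu$ are consecutive, and deal them out cyclically into $\kappa m$ piles. If each pile had a nontrivial subsequence with sum in $G[m]$, then Proposition \ref{2.2}.4 would yield $0\in\Sigma(S)$. So some pile has a zero-sum free image $T\in\mathcal F(mG)$ under multiplication by $m$, and $|T|\ge q/(2\kappa)$. Let $y$ be a term of $T$ of maximal multiplicity $v$. Splitting $T$ into $v$ sequences with distinct terms and using Proposition \ref{2.2}.1 and \ref{2.2}.3, we find that $q\ge|T|^2/(9v)$. Hence $v\ge q/(36\kappa^2)$.

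At least $(v-1)\kappa m$ terms $u$ of $S$ satisfy $mu=y$, and they lie in one coset of $G[m]$. By Proposition \ref{2.2}.4, they contain $(v-2)\kappa\ge q/(72\kappa)$ disjoint subsequences of length $m$ and sum $y$.

\smallskip\noindent
STEP 2: \ The choice of a generator of $mG$.

For a generator $z$ of $mG$, define $x_z(u)\in[1,q]$ by $mu=x_z(u)z$, and extend $x_z$ additively to sequences. Put
\[
\Gamma_z=\{(u,x)\in G\oplus\Z\mid mu=xz\}\qquad\text{and}\qquad Q_z=\Gamma_z/\la(z,m)\ra.
\]
The group $Q_z$ has rank at most $r+1$, and $mQ_z=0$ because $m(u,x)=x(z,m)$. We send a term $u$ to the class of $(u,x_z(u))$. If the image of a sequence $B$ has sum zero in $Q_z$, then
\begin{equation}\label{block}
m\mid x_z(B)\qquad\text{and}\qquad\sigma(B)=\frac{x_z(B)}m\,z.
\end{equation}
The subsequences found in Step 1 satisfy \eqref{block} for every $z$.

Let $\mathcal Z$ be the set of generators $z$ with $y=jz$ for some $j\in[1,72\kappa]$. Then $|\mathcal Z|\le(72\kappa)^2$. To the terms of $S$ not used in Step 1 we apply Proposition \ref{2.2}.4 repeatedly in the group $G/mG\oplus\bigoplus_{z\in\mathcal Z}Q_z$, whose rank is $O(1)$. Together with Step 1, this gives a subsequence $R=B_1\cdot\ldots\cdot B_\ell$ of $S$ with $|R|\ge|U|-O(m)$, where each $B_i$ has length $m$, has its sum in $mG$, and satisfies \eqref{block} for all $z\in\mathcal Z$.

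Since $\ell>q/2$, Proposition \ref{2.2}.5 provides a generator $z$ and positive integers $w_i$ with $\sigma(B_i)=w_iz$ and $\sum_iw_i<q$. At least $q/(72\kappa)$ of these sums equal $y$, so $z\in\mathcal Z$. Write $x=x_z$. The integers $w_i$ and $x(B_i)/m$ are congruent modulo $q$, and both lie in $[1,q]$ because $|B_i|=m$. They are therefore equal, and $x(R)<n$.

\smallskip\noindent
STEP 3: \ The epimorphism.

Apply Lemma \ref{3.3} to the image of $R$ in $Q_z$, and delete from $R$ the $O(m)$ terms mapped outside the resulting subgroup $P$. Let $\Gamma\subset\Gamma_z$ be the preimage of $P$. We may suppose that $x(T_1)<n/3$.

The sequence $RT_1^{-1}$ contains $\ell'>q/2$ disjoint subsequences $B$ of length $m$ satisfying \eqref{block}. The numbers $x(B)/m$ have sum less than $2\ell'$, so the $j$th smallest of them is at most $j$. Hence every integer in $[1,\ell']$ is a sum of some of them, and
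\begin{equation}\label{interval}
iz\in\Sigma(RT_1^{-1})\qquad\text{for all }i\in[1,q/2].
\end{equation}
The group $\{t\in\Z\mid(0,t)\in\Gamma\}$ contains $n$, since $(0,n)=q(z,m)$. Assume that it is larger than $n\Z$. Then it contains some $t\in[n/3,n/2]$. By the choice of $T_1$, there are a subsequence $T$ of $T_1$ and an integer $i$ with $(\sigma(T),x(T))=(0,t)-i(z,m)$. Thus $\sigma(T)=-iz$ and $i=(t-x(T))/m\in[1,q/2]$. By \eqref{interval}, we obtain $0\in\Sigma(R)$, a contradiction.

Consequently, $u\mapsto t+n\Z$ for $(u,t)\in\Gamma$ is a well-defined homomorphism on a subgroup of $G$. Let $\varphi$ extend it to $G$. Then $[\varphi(u)]=x(u)$ for all terms of $R$. One of these values is $1$, because $x(R)<2|R|$, so $\varphi$ is surjective. Merging all terms of $UR^{-1}$ into one gives a sequence of index one.
\end{proof}

For the sharper bounds we need some terminology. Let $U=u_1\cdot\ldots\cdot u_N$ be an atom and let $g$ have order $n$. We identify subsets of $[1,N]$ with their indicator vectors in $\Z^N$, and $\sigma\colon\Z^N\to G$ is the homomorphism sending the $i$th unit vector to $u_i$. A \emph{block} is a set $Z\subset[1,N]$ with $\sigma(Z)\in\la g\ra$. The \emph{weight} of a nonempty block is the number $w(Z)\in[1,n]$ with $\sigma(Z)=w(Z)g$, and $w(\emptyset)=0$. We call $U$ \emph{$j$-additive} with respect to $g$ if, for all blocks $Z_i,Z_i'$,
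\begin{equation}\label{add}
\sum_{i=1}^jZ_i=\sum_{i=1}^jZ_i'\ \text{ in }\Z^N\qquad\text{implies}\qquad\sum_{i=1}^jw(Z_i)=\sum_{i=1}^jw(Z_i').
\end{equation}
As $\emptyset$ is a block, $6$-additivity implies $2$-additivity, which implies that $w$ is additive on disjoint unions.

\begin{lemma}\label{3.5}
Let $h\le c_1m$ and $j\in\{2,6\}$. If $U\in\mathcal A(G)$ and $|U|\ge(1-1/j)n+cm$, then $U$ is $j$-additive with respect to some $g$ of order $n$.
\end{lemma}

\begin{proof}
Take $R$ and $\varphi$ from Proposition \ref{3.4}. We regard $R$ as a subset of $[1,N]$ and put $x(Z)=\sum_{i\in Z}[\varphi(u_i)]$ for $Z\subset R$. Among the terms of $R$ with $\varphi(u)=1$, let $g$ be one of maximal multiplicity $v$. Then $G=K\oplus\la g\ra$ with $K=\ker\varphi$ of order $h$, and blocks $Z\subset R$ have weight $x(Z)$.

Consider blocks as on the left side of \eqref{add}. Their Venn diagram divides $[1,N]$ into at most $4^j$ cells. From each cell remove a block that is maximal among those contained in the cell and in $R$. Let $R'$ be the union of the removed blocks and $Y=[1,N]\setminus R'$. By maximality, $R'$ contains all copies of $g$ in $R$, and $|Y|\le c_1m+4^jh=O(m)$. We claim that
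\begin{equation}\label{small}
w(Z)<n/j\qquad\text{for all blocks }Z\subset Y.
\end{equation}

The set $R'$ has at least $2|R'|-n\ge5h$ terms with $\varphi(u)=1$. Any $h$ of them which differ from $g$ contain a nonempty block of at most $v$ terms. To see this, split their $K$-components into $v$ sets, adjoin $0$ to each, and use Proposition \ref{2.2}.1. So we find in $R'$ a family of disjoint blocks of total weight at least $4h$, consisting of the $v$ copies of $g$ and of blocks of weight at most $v$.

Split the rest of $R'$ into blocks of at most $h$ terms each. Add these to the family one at a time, as long as one of them has weight not exceeding the current total. Let $a\ge4h$ be the final total. Every integer in $[0,a]$ is the weight of a union of members of the family. Fewer than $n/a$ blocks are left over, so $|R'|\le a+hn/a$. This gives first $a\ge n/4$ and then $a\ge|R'|-4h$. A block $Z\subset Y$ with $w(Z)>n-a$ could be completed to a proper zero-sum subsequence of $U$. Hence $w(Z)\le n-a\le n-|U|+O(m)$, and \eqref{small} follows.

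If a block $Z$ is a union of cells, put $w'(Z)=w(Z\cap Y)+x(Z\cap R')$, so that $w'(Z)\equiv w(Z)\bmod n$. By \eqref{small}, the sum $w'(Z)+w'([1,N]\setminus Z)$ is a positive multiple of $n$ below $2n$. So $w'(Z)\le n$, and therefore $w'(Z)=w(Z)$. Now $\sum_iw(Z_i\cap Y)$ and $\sum_iw(Z_i'\cap Y)$ are congruent modulo $n$ and lie in $[0,n-1]$, so they are equal. Since $x$ is linear, \eqref{add} holds.
\end{proof}

\begin{proposition}\label{3.6}
Let $G=K\oplus\la g\ra$ be any finite abelian group with $\ord(g)=\exp(G)=n$, and let $U\in\mathcal A(G)$. If $U$ is $2$-additive with respect to $g$, then $\mu(U)\le|K|$. If it is $6$-additive, then $\mu(U)\le|K|-1$.
\end{proposition}

\begin{proof}
Put $\epsilon=2$ in the first case and $\epsilon=1$ in the second. We prove $\mu(U)\le|K|+\epsilon-2$ by induction on $|K|$. Partition $[1,N]$ into minimal nonempty blocks $B_1,\ldots,B_\ell$. Their weights add up to $n$, so merging each $B_i$ into one term gives a sequence of index one. We may therefore assume that
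\begin{equation}\label{many}
\sum_{i=1}^\ell(|B_i|-1)\ge|K|+\epsilon-1,
\end{equation}
which in particular excludes $|K|=1$. Let $\pi\colon\Z^N\to K$ be the $K$-component of $\sigma$, and let $\Lambda=\ker\pi$.

A \emph{path} in $B_i$ is a set $\{y_t\mid t\in\Z\}\subset\Z^{B_i}$ such that all steps $y_{t+1}-y_t$ are unit vectors and $y_{t+|B_i|}=y_t+B_i$. Its steps run through $B_i$ in some cyclic order. Its \emph{vertices} are its $|B_i|$ classes modulo $\Z B_i$. By the minimality of $B_i$, they have distinct images under $\pi$. A \emph{chamber} is a subset of $\Z^N$ which is the sum of one path in each $B_i$. If we first delete $j$ vertices altogether, keeping at least one in each path, then the sum is a \emph{face of codimension $j$}.

\smallskip\noindent
CASE 1: \ Some face $F$ of codimension at most $\epsilon$ has $\pi(F)\ne K$.

We have $\pi(F)=A_1+\ldots+A_\ell$, where $A_i$ is the image of the retained vertices of the $i$th path. Let $P\ne K$ be the stabilizer of $\pi(F)$. Kneser's theorem gives
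\[
\sum_{i=1}^\ell(|A_i+P|-|P|)\le|K|-2|P|.
\]
By \eqref{many}, we have $\sum_i(|A_i|-1)\ge|K|-1$, so $|P|\ge2$. Fix $a_i\in A_i$, cut the cyclic order of $B_i$ at all vertices with image in $a_i+P$, and merge each resulting arc into one term. The number of merges is the number of uncut vertices, which is at most $|K|-2|P|+\epsilon\le|K|-|P|$. We obtain an atom over $P\oplus\la g\ra$ which inherits the additivity of $U$. By the induction hypothesis, $|P|+\epsilon-2$ further merges suffice.

\smallskip\noindent
CASE 2: \ Every face of codimension at most $\epsilon$ is mapped onto $K$.

Then all these faces meet $\Lambda$. We show that $w$ extends to a homomorphism $f\colon\Lambda\to\Z$ with $\sigma(y)=f(y)g$ for all $y\in\Lambda$.

If $y,y'\in\Lambda$ lie in a common chamber, then there is a unique representation $y'-y=Z+\sum_it_iB_i$ with $t_i\in\Z$ and a block $Z$ containing no $B_i$. Define
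\[
\delta(y,y')=w(Z)+\sum_it_iw(B_i).
\]
This depends only on $y'-y$. For three points $y,y',y''\in\Lambda$ of a chamber, the blocks $Z,Z',Z''$ attached to $(y,y')$, $(y',y'')$, $(y,y'')$ satisfy $Z+Z'=Z''+\bigcup_{i\in I}B_i$ for some $I\subset[1,\ell]$. By $2$-additivity, $\delta(y,y')+\delta(y',y'')=\delta(y,y'')$. So each chamber $C$ has a \emph{height}, that is, a map $f\colon C\cap\Lambda\to\Z$ with $f(y')-f(y)=\delta(y,y')$. It is unique up to an additive constant.

Two chambers are adjacent if they share a face of codimension one, which means that they differ by the interchange of two cyclically consecutive steps of one path. As this face meets $\Lambda$, a height continues uniquely to each adjacent chamber. Modulo the vectors $B_i$, the chambers are the vertex sets of the alcoves of the affine Weyl group of type $\prod_i\widetilde A_{|B_i|-1}$. Thus the adjacency graph is the Cayley graph of this Coxeter group (\cite[Chapter 4]{Hu}). It is connected, and by the Coxeter presentation its fundamental group is generated by conjugates of cycles of length $4$ or $6$, each of which surrounds a face of codimension two.

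Continuation along such a cycle does not change a height. If $\epsilon=2$, this holds because the surrounded face meets $\Lambda$. If $\epsilon=1$, choose a point $y_\nu\in\Lambda$ in each of the successive faces of codimension one. The height changes by the cyclic sum $\sum_\nu\delta(y_\nu,y_{\nu+1})$. The blocks $Z_\nu$ attached to these at most six pairs satisfy $\sum_\nu Z_\nu=\sum_it_iB_i$ with $t_i\in[0,6]$, and the change equals $\sum_\nu w(Z_\nu)-\sum_it_iw(B_i)$. Since $\sum_it_iB_i$ is a sum of six blocks, each a union of some $B_i$, the change is zero by $6$-additivity.

So there is a compatible system of heights, unique up to a constant. The chambers containing a given point are connected through adjacencies fixing that point, because adjacent transpositions generate the symmetric group. Hence the heights define a single map $f\colon\Lambda\to\Z$, which we normalize by $f(0)=0$. For $\lambda\in\Lambda$, the map $y\mapsto f(y+\lambda)$ is also a height on every chamber, so $f(y+\lambda)=f(y)+f(\lambda)$. Every block $Z$ shares a chamber with $0$, whence $f(Z)=w(Z)$. Finally, $\sigma(y)-f(y)g$ is constant on each $C\cap\Lambda$, and so it vanishes on $\Lambda$.

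Let $e=\exp(K)$. For $y\in\Z^N$ we have $ey\in\Lambda$ and $f(ey)g=e\sigma(y)\in\la eg\ra$. Since $e\mid n$, the number $x(y)=f(ey)/e$ is an integer. The homomorphism $x\colon\Z^N\to\Z$ extends $f$. If $\sigma(y)+tg=0$, then $y\in\Lambda$ and $n\mid x(y)+t$. So there is an epimorphism $\varphi\colon G\to\Z/n\Z$ with $\varphi(g)=1$ and $\varphi(\sigma(y))=x(y)+n\Z$ for all $y$.

Order each $B_i$ by increasing value of $x$, and let $Y_i$ be the shortest initial segment with $x(Y_i)>0$. It exists because $x(B_i)=w(B_i)>0$, and all later terms have positive value. After merging each $Y_i$ into one term, all values are positive and add up to $n$. This sequence has index one. Let $A_i\subset K$ be the image of the proper initial segments of $Y_i$, including the empty one, so that $|A_i|=|Y_i|$. A nontrivial representation of $0$ in $A_1+\ldots+A_\ell$ would give a nonempty block $Z$ with $w(Z)=x(Z)\le0$. Hence Proposition \ref{2.2}.1 shows that $\mu(U)\le\sum_i(|Y_i|-1)\le|K|-1$.
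\end{proof}

\begin{proof}[Proof of Theorem \ref{3.1}]
Take $c\ge c_1$ sufficiently large. Proposition \ref{3.4} gives $\mu(U)\le c_1m$, which proves both statements if $h>c_1m$. If $h\le c_1m$, the remaining bounds follow from Lemma \ref{3.5} and Proposition \ref{3.6}.
\end{proof}

\section{Lower bounds}\label{4}

Here we construct products of $2k+1$ atoms which have long factorizations. The constructions refine those in \cite[Lemma 4.4 and Corollary 5.3]{GGY}.

\begin{theorem}\label{4.1}
Let $G$ be as in \eqref{G}, suppose that $\D(G)=\D^*(G)$, and put $d=\D(G)-n$. Let $k\in\N$.
\begin{enumerate}
\item If $\D(G)\ge2n-3$, then $\gamma_k(G)=\lfloor\D(G)/2\rfloor$.
\item $\gamma_k(G)\ge\min\bigl\{\lfloor\D(G)/2\rfloor,\ \max\{k(d-1)+2,\ kd/2+1\}\bigr\}$.
\item If an integer $s>d$ is coprime to $n$ and $k(s+d-1)\le n-2$, then $\gamma_k(G)\ge kd+1$.
\end{enumerate}
\end{theorem}

Part 1.\ covers all cases of $k^*(G)=1$ listed in Proposition \ref{2.1}, and by Proposition \ref{2.1}.3 its hypothesis is also necessary in rank two.

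\begin{corollary}\label{4.2}
Let $H$ be a Krull monoid with class group $G$ and with a prime divisor in each class. If $\D(G)=\D^*(G)\ge2n-3$, then
\[
\mathcal U_k(H)=\bigl[\max\{2,\lceil2k/\D(G)\rceil\},\ \lfloor k\D(G)/2\rfloor\bigr]\qquad\text{for all }k\ge2.
\]
This applies, in particular, to every $p$-group with $n_{r-1}=n_r$.
\end{corollary}

\begin{proof}
By Proposition \ref{2.1}.1 and Theorem \ref{4.1}.1, $\mathcal U_k(H)$ is an interval with the stated maximum. For the minimum, note that $\ell\in\mathcal U_k(H)$ is equivalent to $k\in\mathcal U_\ell(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{4.1}]
Write $D=\D(G)$, and let $e_1,\ldots,e_r$ be a basis of $G$ with $\ord(e_i)=n_i$.

\smallskip\noindent
CASE 1: \ $d\ge n-1$.

Part 3.\ is vacuous, so it suffices to show that $\rho_3(G)\ge\lfloor3D/2\rfloor$. Suppose that the first nonzero coordinate of each term of a sequence equals $1$, and that for each $i$ it is the $i$th coordinate for at most $n_i-1$ terms. Then the sequence is zero-sum free, as one sees from the least such $i$ in a subsequence. The same holds with ``last'' in place of ``first''.

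Let $i_1\le\ldots\le i_{D-1}$ be the list in which each $i$ occurs $n_i-1$ times, and put $t=\lfloor(D-1)/2\rfloor$. As $t\ge n-1$, we have $i_j<i_{j+t}$ for $j\in[1,t]$. Set
\[
A=\prod_{j=t+1}^{D-1}e_{i_j},\qquad B=\prod_{j=1}^te_{i_j},\qquad C=\prod_{j=1}^t(e_{i_j}-e_{i_{j+t}}).
\]
By the above criterion, $AB$, $AC$, and $B(-C)$ are zero-sum free. With $x=-\sigma(AB)=e_1+\ldots+e_r$ and $y=-\sigma(AC)$, the sequences $U_1=ABx$ and $U_2=(-A)(-C)(-y)$ are atoms. If $D$ is odd, then $U_3=(-B)C(y-x)$ is an atom, and $U_1U_2U_3$ is a product of at least $3t+1$ atoms. If $D$ is even, then $i_{D-1}=r$ is not used in $B$ or $C$, so $B(-C)x$ is still zero-sum free. Then $U_3=(-B)C(-x)y$ is an atom, and $U_1U_2U_3$ is a product of $3t+3$ atoms. In both cases we obtain $\lfloor3D/2\rfloor$.

\smallskip\noindent
CASE 2: \ $d\le n-2$.

Put $g=e_r$ and $K=\la e_1,\ldots,e_{r-1}\ra$, and fix $v_0\cdot\ldots\cdot v_d\in\mathcal A(K)$. When an element is written as $v+xg$ with $v\in K$ and $x\in\Z$, we call $x$ its level. A zero-sum sequence is an atom if its levels are nonnegative with sum $n$ and its terms of level $0$ form a zero-sum free sequence.

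Let $\equiv$ denote congruence, in the free abelian group on $G$, modulo the subgroup generated by all sequences $u(-u)$. If an atom $U$ is congruent to a product $W_1\cdot\ldots\cdot W_{2k}$ of atoms of length $D$, then $U(-W_1)\cdot\ldots\cdot(-W_{2k})$ is a product of sequences $u(-u)$. Hence $\gamma_k(G)\ge|U|/2$.

For a generator $z$ of $\la g\ra$, a \emph{$z$-tail} is a sequence $X$ with sum $z$ of the form $\prod_{i=0}^d(v_i+x_ig)$ or $\prod_{i=0}^d(-v_i+x_ig)$. Then $z^{n-1}X$ is an atom of length $D$. So the product of a $z$-tail and a $(-z)$-tail is congruent to a product of two atoms of length $D$. We use $k$ such pairs of tails.

The first pair, with $z=g$, is
\[
(v_0+g)\prod_{i=1}^dv_i\qquad\text{and}\qquad(-v_0-(d+1)g)\prod_{i=1}^d(-v_i+g).
\]
For $a\in\Z$, $j\in[0,d-1]$, and $x=1-a-j$, there is also the pair
\begin{gather*}
(v_0+ag)(v_d+xg)\prod_{i=1}^j(v_i+g)\prod_{i=j+1}^{d-1}v_i,\\
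(-v_0-(a+2j)g)(-v_d-xg)\prod_{i=1}^j(-v_i+g)\prod_{i=j+1}^{d-1}(-v_i).
\end{gather*}
Its product is congruent to
\begin{equation}\label{link}
(v_0+ag)\,E\,(-v_0-(a+2j)g),\quad\text{where $E$ has $2j$ terms, all of level $1$.}
\end{equation}
We multiply the first pair by $k-1$ sequences \eqref{link}, choosing each $a$ so that $v_0+ag$ cancels the preceding term of negative level. For every $J\in[0,(k-1)(d-1)]$, this produces
\[
U=(v_0+g)\,v_1\cdot\ldots\cdot v_d\,E'\,(-v_0+(n-b)g),\qquad b=d+1+2J,
\]
where $E'$ has $b-1$ terms, all of level $1$. We have $|U|=2(d+1+J)$, and $U$ is an atom if $b<n$, that is, if $|U|\le D$. Hence
\[
\gamma_k(G)\ge\min\{\lfloor D/2\rfloor,\ k(d-1)+2\}.
\]
This proves 2.\ for $d\ge2$. It also proves 1., because $\lfloor D/2\rfloor=d+1$ for $d\in\{n-3,n-2\}$.

If $d=1$, then $v=v_0=v_1$ has order two. The product of two copies of the $g$-tail $(v+g)v$ with the $(-g)$-tails $(v+ag)(v-(a+1)g)$ and $(v+(a+1)g)(v-(a+2)g)$ is congruent to \eqref{link} with $j=1$. So every $J\le\lfloor(k-1)/2\rfloor$ is available, and 2.\ follows.

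For 3., take $z=sg$ and $a_\nu=1+\nu(s+d-1)$. We use $k$ copies of the $z$-tail $(v_0+(s-d)g)\prod_{i=1}^d(v_i+g)$ and, for $\nu\in[1,k]$, the $(-z)$-tail
\[
\begin{cases}
(v_0+a_{\nu-1}g)(v_d-a_\nu g)\prod_{i=1}^{d-1}(v_i+g)&\text{if $\nu$ is odd,}\\[2pt]
(-v_d+a_{\nu-1}g)(-v_0-a_\nu g)\prod_{i=1}^{d-1}(-v_i+g)&\text{if $\nu$ is even.}
\end{cases}
\]
For $\nu\in[1,k-1]$, the terms of levels $-a_\nu$ and $a_\nu$ in consecutive $(-z)$-tails cancel. We rewrite the level $-a_k$ as $n-a_k>0$. There remain $2kd+2$ terms whose levels are positive and add up to $n$. They form an atom, and 3.\ follows.
\end{proof}

\section{Upper bounds and groups of rank two}\label{5}

We now use Theorem \ref{3.1} to show that the bounds of Section \ref{4} have the right order. No assumption on $\D(G)$ is needed.

\begin{theorem}\label{5.1}
For every $r\ge2$ there is a constant $C=C(r)$ with the following property. Let $H$ be a Krull monoid with class group $G$ as in \eqref{G} and with a prime divisor in each class. Then, for all $k\in\N$,
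\[
\rho_{2k+1}(H)\le k\D(G)+Ckm.
\]
If $r=2$, then $\rho_{2k+1}(H)\le k\D(G)+k(m-1)+Cm$.
\end{theorem}

Before giving the proof, we combine this with Theorem \ref{4.1}.

\begin{corollary}\label{5.2}
Suppose that $\D(G)=\D^*(G)$. Then, for all $k\in\N$,
\[
\min\Bigl\{\Bigl\lfloor\frac{\D(G)}2\Bigr\rfloor,\frac{km}4\Bigr\}\le\gamma_k(G)\le\min\Bigl\{\Bigl\lfloor\frac{\D(G)}2\Bigr\rfloor,Ckm\Bigr\}.
\]
Moreover,
\[
\frac1{2C}\cdot\frac{n_r}{n_{r-1}}\le k^*(G)\le2\,\frac{n_r}{n_{r-1}}+1.
\]
\end{corollary}

\begin{proof}
The first claim follows from Theorems \ref{4.1}.2 and \ref{5.1}, since $d\ge m/2$. For the second, note that $\lfloor\D(G)/2\rfloor\ge n/2$, and that $k=2n/m+1$ satisfies $kd\ge n+d=\D(G)$.
\end{proof}

\begin{corollary}\label{5.3}
Let $G=C_m\oplus C_n$ with $1<m\mid n$. The following hold with absolute implied constants.
\begin{enumerate}
\item $\gamma_k(G)=\min\{\D(G)/2,\ k(m-1)\}+O(k+m)$ for all $k\in\N$.
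\item $\gamma_k(G)=k(m-1)+O(m)$ if $k(s+m-2)\le n-2$, where $s$ is the least integer exceeding $m$ and coprime to $n$.
\item If $m\ge3$, then $\dfrac n{2(m-1)}-O(1)\le k^*(G)\le\dfrac n{2(m-2)}+2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Here $\D(G)=n+m-1$ and $d=m-1$. Combine the second bound of Theorem \ref{5.1} with Theorem \ref{4.1}.2 for 1.\ and 3., and with Theorem \ref{4.1}.3 for 2.
\end{proof}

As in the cyclic case \cite{GG}, the proof uses that at most one of the $2k+1$ atoms can be short. We count factors in $mG\cong G/G[m]$. For $m=2$, this quotient is also used in \cite{GR}.

\begin{proof}[Proof of Theorem \ref{5.1}]
Fix $c$ as in Theorem \ref{3.1}. Implied constants depend only on $r$. By Proposition \ref{2.1}.1, there are $U_1,\ldots,U_{2k+1}\in\mathcal A(G)$ whose product has a factorization of length $\rho=\rho_{2k+1}(H)$. Since $0$ is the only atom of length one, $2\rho\le\sum_i\max\{|U_i|,2\}$.

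Let $j\in\{2,6\}$. If $j$ of the $U_i$ have length less than $(1-1/j)n+cm$, then
\[
2\rho\le(2k+1-j)\D(G)+(j-1)n+jcm\le2k\D(G)+6cm,
\]
and we are done. Call $U_i$ \emph{long} if $|U_i|\ge n/2+cm$, and \emph{short} otherwise. We may thus assume that at most one $U_i$ is short, and that at most five have length less than $5n/6+cm$. As there is a long atom, $q\ge3$ (see the proof of Proposition \ref{3.4}).

For $S\in\mathcal B(mG)$, let $\ell(S)$ be the maximal length of a factorization. A merge does not increase $\ell$, and it decreases $\ell$ by at most one. Also $\ell(Sy(-y))=\ell(S)+1$ for $y\ne0$, because two atoms $yA$ and $(-y)B$ can be regrouped as $y(-y)$ and $AB$. Let $\overline U_i$ be the image of $U_i$ under multiplication by $m$. Then $\rho\le\ell(\prod_i\overline U_i)$.

Let $U_i$ be long. After $\mu(U_i)$ merges it has index one with respect to some epimorphism $\varphi$. Choose $g$ with $\varphi(g)=1$. Then $G=\ker\varphi\oplus\la g\ra$, so $m\ker\varphi=0$. Hence $z_i=mg$ generates $mG$, and $mu=[\varphi(u)]z_i$ for all $u\in G$. The image of the merged sequence therefore arises from $z_i^n$ by merges. Let $T$ be the image of the short atom if there is one, and the trivial sequence otherwise. We obtain
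\begin{equation}\label{reduce}
\rho\le\sum_{U_i\text{ long}}\mu(U_i)+\ell\Bigl(T\prod_{U_i\text{ long}}z_i^n\Bigr).
\end{equation}
A factorization of $T$ splits the short atom into parts whose sums form an atom over $G[m]$. So $\ell(T)\le\D(G[m])=O(m)$ by Proposition \ref{2.2}.4.

We claim that the last term of \eqref{reduce} is at most $kn+O(m)$. Remove pairs of factors $z^n(-z)^n$ from the product as long as possible. Each removal lowers $\ell$ by exactly $n$. Let $S$ be the product of the $t$ remaining factors $z_i^n$. As $q\ge3$, every atom dividing $S$ has length at least three.

\smallskip\noindent
CASE 1: \ No atom is short.

Then $t$ is odd, and the term in question equals $kn-(t-1)n/2+\ell(S)$. If $t=1$, then $\ell(S)=m$. If $t\ge3$, then $\ell(S)\le tn/3\le(t-1)n/2$.

\smallskip\noindent
CASE 2: \ One atom is short.

Then $t$ is even, and the term equals $kn-tn/2+\ell(TS)$. If $t=0$, then $\ell(TS)=O(m)$. If $t\ge2$, give each term of $S$ the mass $1/3$ and each term of $T$ the mass $2/3$. In a factorization of $TS$, every atom other than $0$ has mass at least one, and $0$ occurs at most $\ell(T)$ times. Hence
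\[
\ell(TS)\le\frac{tn}3+\frac23\Bigl(\frac n2+cm\Bigr)+O(m)\le\frac{tn}2+O(m).
\]

This proves the claim. By \eqref{reduce} and Theorem \ref{3.1}.1, we get $\rho\le kn+O(km)\le k\D(G)+O(km)$. If $r=2$, then $h=m$, and Theorem \ref{3.1} bounds the sum in \eqref{reduce} by $(2k+1)(m-1)+5$. Since $\D(G)=n+m-1$, it follows that $\rho\le k\D(G)+k(m-1)+O(m)$.
\end{proof}

\end{document}
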